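\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[osf]{mathpazo}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\psl}{\mathrm{PSL}_2(\mathbb{R})}

\begin{document}

\title{Minimal subdynamics for Lie groups and horocycle flows of laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected Lie group. We determine which closed non-compact subgroups of $G$ act minimally on some free $G$-flow. Bernshteyn and Frisch have solved this problem for countable groups, where the answer is different. Our construction can also keep a prescribed orbit from being dense. We use this to build a compact lamination by hyperbolic planes whose affine action is minimal and whose horocycle flow is not, answering a question of Mart\'inez and Verjovsky.
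\end{abstract}

\section{Introduction}

A minimal action of a group need not remain minimal when restricted to a subgroup, and deciding when it does is an old theme in topological dynamics. The model result is Hedlund's theorem \cite{Hed} that the horocycle flow of a closed hyperbolic surface is minimal. The geodesic flow of the same surface is not. In this paper, we ask how much of this behavior is forced by the acting group. We will see that the failure of minimality for the geodesic flow is forced, while minimality of the horocycle flow can fail even when the affine group acts minimally.

Let $G$ be a locally compact Polish group. By a \emph{$G$-flow} we mean a non-empty compact Hausdorff space $X$ on which $G$ acts continuously. It is \emph{free} if all stabilizers are trivial. Given $S\subseteq G$, we say that $X$ is \emph{$S$-minimal} if $Sx$ is dense for every $x\in X$.

A compact lamination $M$ by oriented hyperbolic surfaces has a unit tangent bundle $T^1M$, which is a $\psl$-flow with discrete stabilizers. The diagonal subgroup $A$ gives the leafwise geodesic flow, and the upper unipotent subgroup $U$ gives the horocycle flow. Minimality of the lamination does not imply that $U$, or even the affine group $AU$, acts minimally \cite{MMV}. Mart\'inez and Verjovsky asked whether the affine group accounts for this failure: if $T^1M$ is $AU$-minimal, must it be $U$-minimal? (See \cite{MMV} and \cite{AD}.) Positive results are known for certain homogeneous foliations \cite{AD}, for foliations of codimension one \cite{Mat}, and under assumptions on the topology of the leaves \cite{ADMV}. Our first theorem gives a negative answer.

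\begin{theorem}\label{Thm:Lam}
Over every closed oriented hyperbolic surface there is a foliated bundle $M$, with Cantor fiber and with every leaf a hyperbolic plane, such that $T^1M$ is $AU$-minimal but not $U$-minimal.
\end{theorem}

This is an instance of the \emph{minimal subdynamics} problem, which asks which subgroups can act minimally on a free flow. Frisch, Seward and Zucker \cite{FSZ} posed it for countable groups and solved it for countable families of infinite normal subgroups. Bernshteyn and Frisch \cite{BF} then showed that, given countably many infinite subsets of a countable group, some free flow is minimal for each of them. For connected groups there are exceptions, and we identify all of them. Call a closed subgroup $H$ of a connected Lie group \emph{axial} if $H = C\langle h\rangle$, where $C\subseteq H$ is compact and $\Ad(h)$ has an eigenvalue of modulus different from $1$.

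\begin{theorem}\label{Thm:Lie}
Let $G$ be a connected Lie group. A closed non-compact subgroup $H$ acts minimally on some free $G$-flow iff $H$ is not axial. Moreover, any countably many closed, non-compact, non-axial subgroups act minimally on a single free metrizable $G$-flow.
\end{theorem}

For example, the diagonal subgroup of $\mathrm{SL}_n(\mathbb{R})$, where $n\geq 2$, acts minimally on some free flow iff $n\geq 3$. An element $g$ generating an infinite discrete subgroup acts minimally on some free flow iff all eigenvalues of $\Ad(g)$ have modulus $1$. The phenomenon of Theorem~\ref{Thm:Lam} also occurs in every connected Lie group.

\begin{theorem}\label{Thm:Cocompact}
Let $H$ and $H'$ be closed subgroups of a connected Lie group $G$, with $G/H$ compact and $G/H'$ non-compact. Then there is a free metrizable $G$-flow which is $H$-minimal but not $H'$-minimal.
\end{theorem}

The flows in all three theorems come from Theorem~\ref{Thm:Main}, which holds for every non-compact, locally compact Polish group. Its proof follows the plan used by Jahel and Zucker \cite{JZ} to construct minimal model-universal flows, which builds on \cite{W} and \cite{Z}; see also \cite{FTVF}. One works in a countable product of irreducible spaces of Lipschitz functions, and at each stage one overwrites finitely many coordinates with a fixed pattern along a very sparse set of markers. In \cite{JZ} the markers form a maximal spaced set, and such sets are easy to cut and paste. Our markers must come close to every coset $Hg$. As in \cite{BF}, we find them with the Lov\'asz Local Lemma, and the resulting sets are no longer easy to cut and paste. The main new ingredient is a class of bounded partial configurations, the \emph{safe patches}, which can always be enlarged. For countable groups this reproves the theorem of \cite{BF} quoted above, without asymptotic separation index or a continuous local lemma.

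The lamination in Theorem~\ref{Thm:Lam} is not a manifold, and we do not know whether the question of Mart\'inez and Verjovsky has a negative answer for smooth foliations of closed manifolds. In another direction the theorem is sharp, since affine minimality always makes the horocycle flow topologically transitive. This was shown in \cite{MMV} for laminations having a leaf which is not simply connected. The classical shearing of horocycles gives it in general.

\begin{prop}\label{Prop:Transitive}
On every $AU$-minimal $\psl$-flow $X$, the action of $U$ is topologically transitive.
\end{prop}

\begin{proof}
Write $u_t = \left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, $v_t = \left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$ and $a_r = \mathrm{diag}(r, r^{-1})$. If $\delta t<1$ and $r = (1-\delta t)^{-1}$, then $u_{rt}v_\delta = v_{\delta/r}a_ru_t$. The $A$-translates of a $U$-minimal set are $U$-minimal and have dense union. So given non-empty open $O, O'\subseteq X$, we can find $x\in O$ lying in a $U$-minimal set $Z$, and $r_0>0$ with $a_{r_0}Z\cap O'\neq\emptyset$. Choose an open set $O''$ meeting $Z$ and a neighborhood $V$ of the identity with $Va_{r_0}O''\subseteq O'$. The times $t$ with $u_tx\in O''$ have bounded gaps. For each $\delta>0$, pick one within bounded distance of $(1-r_0^{-1})/\delta$. Then $r\to r_0$ as $\delta\to 0$. So for small $\delta$ we have $v_\delta x\in O$ and $u_{rt}v_\delta x\in O'$.
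\end{proof}

\section{Preliminaries}

Throughout, $G$ is a non-compact, locally compact Polish group, and $d$ is a compatible right-invariant metric on $G$ whose closed balls are compact \cite{Str}. We take $d$ to be Riemannian when $G$ is a connected Lie group, and integer-valued when $G$ is discrete. Write $|g| = d(g, 1_G)$ and $B(r) = \{g: |g|\leq r\}$, so that $B(r)g$ is the closed ball about $g$. For $C\subseteq G$, put $[C]_r = \{g: d(g, C)\leq r\}$. A set is \emph{$r$-separated} if its distinct points are at distance greater than $r$. Since right translations are isometries, the size of a $\delta$-separated subset of a ball of radius $r$ is bounded in terms of $\delta$ and $r$.

\begin{defin}
Let $\lip$ be the space of $1$-Lipschitz functions $G\to[0,1]$ with the topology of pointwise convergence. It is a metrizable $G$-flow under $(g\cdot f)(h) = f(hg)$. A subflow $Y\subseteq\lip^q$ is \emph{$r$-irreducible} if for all $C_0, C_1\subseteq G$ with $d(C_0, C_1)>r$ and all $y, y'\in Y$, some member of $Y$ agrees with $y$ on $C_0$ and with $y'$ on $C_1$.
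\end{defin}

By induction, the same then holds for any finite family of sets at pairwise distance greater than $r$. Lipschitz functions extend from subsets, so $\lip$ is $1$-irreducible. To obtain free flows, we adapt the coloring shifts of \cite{FSZ}.

\begin{lemma}\label{Lem:Free}
For each $n\geq 1$ there are $q$ and an $(n+7)$-irreducible subflow $Y_n\subseteq\lip^q$ in which no point is fixed by any element of $B(n)\setminus\{1_G\}$.
\end{lemma}

\begin{proof}
Let $q$ exceed the size of every subset of $B(n+3)$ whose points are at mutual distance at least $1$. Consider the tuples $(T_1,\dots,T_q)$ of pairwise disjoint subsets of $G$ satisfying the following conditions.
\begin{enumerate}
\item Distinct points of $T = \bigcup_i T_i$ are at distance at least $1$, and $B(1)T = G$.
\item Distinct points of the same $T_i$ are at distance at least $n+3$.
\end{enumerate}
We call $i$ the color of the points of $T_i$. Encode such a tuple by the functions $\min(1, d(\cdot, T_i))$, and let $Y_n$ be the set of codes. It is closed and invariant, with $g$ acting by $T_i\mapsto T_ig^{-1}$. It is non-empty by greedy coloring.

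Suppose $g\in B(n)$ fixes a tuple, and pick $t\in T_i\cap B(1)$ for some $i$. Then $tg^{-1}\in T_i$ and $d(t, tg^{-1})\leq n+2$. Hence $g = 1_G$.

Now let $d(C_0, C_1)>n+7$, and take two tuples. Keep the colored points of the first which lie in $[C_0]_2$ and those of the second which lie in $[C_1]_2$. Add a maximal set of points at distance at least $1$ from $C_0\cup C_1$, from the kept points and from each other, and color the new points greedily. The resulting tuple satisfies both conditions, and its code has the required restrictions.
\end{proof}

We next describe the sets which we will make act minimally. For a finite non-empty $\Sigma\subseteq G$, let
$$d_\Sigma(g, g') = \max_{s\in\Sigma} d(sg, sg').$$
Let $\nu(\Sigma, \delta)$ be the largest size of a subset of $B(1)$ which is $\delta$-separated for $d_{\Sigma\Sigma^{-1}}$. This measures how many essentially different right translates of $\Sigma$ pass near a given point.

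\begin{defin}\label{Def:Ample}
Let $S, N\subseteq G$ be non-empty. We say that $S$ is \emph{ample away from $N$} if for every $R>0$ there is $\theta>0$ with the following property. For all $\delta, \epsilon\in(0,1)$, there is a finite $R$-separated set $\Sigma\subseteq S$ such that:
\begin{enumerate}
\item $1+\log\nu(\Sigma, \delta)\leq\epsilon|\Sigma|$;
\item for every $g\in G$, at least $\theta|\Sigma|$ points of $\Sigma g$ lie outside $[N]_R$.
\end{enumerate}
\end{defin}

When $G$ is discrete we have $\nu(\Sigma, \delta)\leq|B(1)|$, so every infinite set is ample away from $\{1_G\}$.

The remainder of the section produces the markers. The use of the local lemma to build subshifts over general groups goes back to \cite{ABT}.

\begin{fact}[Lov\'asz Local Lemma; \cite{AS}, Chapter 5]\label{Fact:LLL}
Consider finitely many events in a finite product of probability spaces, each determined by a given set of coordinates. Suppose that each event has probability at most $\pi$ and shares coordinates with at most $D$ of the events, itself included. If $e\pi D\leq 1$, then some outcome avoids all of the events.
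\end{fact}

\begin{lemma}\label{Lem:Markers}
Given $R\geq 1$, $\delta\in(0, 1/3]$ and $\theta\in(0, 1/2]$, there is $\epsilon\in(0,1)$ for which the following holds. Let $\Sigma$ be a finite $(2R+2)$-separated set with $1+\log\nu(\Sigma, \delta)\leq\epsilon|\Sigma|$, and let $W\subseteq G$ be bounded. Then there is a finite $R$-separated set $T\subseteq W$ such that for every $g\in G$:
\begin{enumerate}
\item if $|\Sigma g\cap W|\geq\theta|\Sigma|$, then $\Sigma g$ meets $[T]_{3\delta}$;
\item at least half of the points of $\Sigma g$ lie outside $[T]_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $n = |\Sigma|$ and $\nu = \nu(\Sigma, \delta)$. Choose $c$, depending only on $R$ and $\delta$, so that a ball of radius $R+1$ contains at most $c$ points of any $\delta$-separated set, and a ball of radius $2R+2$ is covered by $c$ unit balls. Put $p = 1/(16c)$.

Let $\Delta$ be a maximal $\delta$-separated subset of $W$; it is finite. Let $\Omega\subseteq G$ be a maximal $\delta$-separated set for $d_\Sigma$. For any $s\in\Sigma$ and $t\in G$, at most $\nu$ elements $g\in\Omega$ satisfy $sg\in B(1)t$. Indeed, the corresponding points $sgt^{-1}\in B(1)$ are $\delta$-separated for $d_{\Sigma\Sigma^{-1}}$.

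Select each point of $\Delta$ independently with probability $p$. Let $T$ consist of the selected points which have no other selected point within distance $R$. Each point of $\Delta$ belongs to $T$ with probability at least $p(1-cp)\geq p/2$. For $g\in\Omega$, let $\mathcal{E}_g$ be the event that one of the following occurs.
\begin{itemize}
\item[(a)] At least $\theta n$ points of $\Sigma g$ lie in $[\Delta]_{2\delta}$, but none lies in $[T]_{2\delta}$.
\item[(b)] More than $n/2$ of the balls $B(R+1)sg$, for $s\in\Sigma$, contain a selected point.
\end{itemize}
These $n$ balls are pairwise disjoint, and whether $sg\in[T]_{2\delta}$ depends only on the selections made in $B(R+1)sg$. So (a) has probability at most $e^{-p\theta n/2}$, and (b) has probability at most $2^n(cp)^{n/2} = 2^{-n}$. Thus $\mathcal{E}_g$ has probability at most $2e^{-p\theta n/2}$.

Only finitely many of these events are non-empty. If $\mathcal{E}_g$ and $\mathcal{E}_{g'}$ share a coordinate, then $d(sg, s'g')\leq 2R+2$ for some $s, s'\in\Sigma$. For fixed $g$, this leaves at most $cn^2\nu$ choices of $g'$. Since $\nu\leq e^{\epsilon n}$ and $n\geq 1/\epsilon$, Fact~\ref{Fact:LLL} applies once $\epsilon$ is small in terms of $c$ and $\theta$. Fix an outcome avoiding every $\mathcal{E}_g$.

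Given $g\in G$, find $g'\in\Omega$ with $d_\Sigma(g, g')\leq\delta$. If $sg\in W$, then $sg'\in[\Delta]_{2\delta}$. So the failure of (a) for $g'$ gives item 1 for $g$, and the failure of (b) for $g'$ gives item 2.
\end{proof}

\section{Axial and non-axial subgroups}

In this section we show that axial subgroups cannot act minimally on free flows, and that all other closed non-compact subgroups are ample. Unless stated otherwise, $G$ is a connected Lie group with Lie algebra $\mathfrak{g}$. Set
$$\ell(g) = \log\max\{\|\Ad(g)\|, \|\Ad(g^{-1})\|\}.$$
This function is non-negative, symmetric, subadditive and bounded on bounded sets. The first proof is a nested-ball argument of the kind used by Schmidt \cite{Sch} and Dani \cite{Dani} to produce non-dense orbits.

\begin{prop}\label{Prop:Axial}
Let $H\leq G$ be axial, and let $X$ be a $G$-flow containing a point $x_0$ with discrete stabilizer. Then $X$ is not $H$-minimal. Furthermore, $G$ itself is not axial.
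\end{prop}

\begin{proof}
Write $H = C\langle h\rangle$ as in the definition. Replacing $h$ by $h^{-1}$ if needed, assume that $\Ad(h)$ has spectral radius $\lambda>1$. Choose an eigenvector for an eigenvalue of modulus $\lambda$, taking it real if the eigenvalue is real. Let $E\subseteq\mathfrak{g}$ be spanned by its real and imaginary parts. For a suitable Euclidean norm on $E$, the map $L = \Ad(h)|_E$ is a similarity of ratio $\lambda$. We have $[E, E] = 0$, since $\lambda^2$ is not an eigenvalue of $\Ad(h)$. So $\exp\colon E\to G$ is a homomorphism, and $h\exp(v) = \exp(Lv)h$.

We claim that $\exp(w)\notin H$ for every non-zero $w\in E$. This shows in particular that $H\neq G$. The operator $\ad(w)$ is nilpotent, as its conjugates $\ad(L^{-n}w)$ tend to $0$. It is non-zero, as $G$ is connected and so $\Ad(h)$ fixes the center of $\mathfrak{g}$. Hence $u = \exp(w)$ satisfies $\ell(u^j)\to\infty$ and $\ell(u^j) = O(\log j)$. Suppose $u\in H$, and write $u^j = c_jh^{n_j}$ with $c_j\in C$. Since $\ell(h^n)\geq|n|\log\lambda$, we get $|n_j| = O(\log j)$. So there are pairs $j, j'$ with $n_j = n_{j'}$ and $j-j'$ arbitrarily large. But then $u^{j-j'}\in CC^{-1}$, a contradiction.

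Let $E_1$ be the closed unit ball of $E$. There is $q$ such that for each $y\in X$, at most $q$ vectors $v\in E_1$ satisfy $\exp(v)y\in C^{-1}x_0$. To see this, attach to each such $v$ an element $c\exp(v)$, with $c\in C$, which sends $y$ to $x_0$. By the claim, these elements are distinct. They lie in the compact set $C\exp(E_1)$ and in a single right coset of the discrete stabilizer of $x_0$, so their number is uniformly bounded.

Choose $m$ so that $E_1$ contains $qm+1$ disjoint closed balls of radius $\lambda^{-m}$, and let $\Phi = \bigcup_{0\leq i<m}h^iC^{-1}$. As $L^{-1}E_1\subseteq E_1$, for each $y$ at most $qm$ vectors $v\in E_1$ satisfy $\exp(v)y\in\Phi x_0$. So for each $y$, one of these balls $\beta$ has $\exp(\beta)y\cap\Phi x_0 = \emptyset$. By compactness of $X$ and $\Phi$, there is a single open set $O\ni x_0$ such that for each $y$, one of these balls $\beta$ has $\exp(\beta)y\cap\Phi O = \emptyset$. If $v$ is the center of $\beta$, then
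$$h^m\exp(\beta)y = \exp(E_1)y', \qquad\text{where } y' = h^m\exp(v)y.$$
Iterating, we obtain points $y_n$ with
$$h^{-m}\exp(E_1)y_{n+1}\subseteq\exp(E_1)y_n\setminus\Phi O.$$
The compact sets $h^{-mn}\exp(E_1)y_n$ decrease; let $z$ lie in their intersection. Then $h^{mn}z\notin\Phi O$ for every $n\geq 0$, so $h^jz\notin C^{-1}O$ for every $j\geq 0$. If $z'$ is a cluster point of $(h^jz)_{j\geq 0}$, then $\langle h\rangle z'$ misses the open set $C^{-1}O$. Hence $Hz'$ misses $O$.
\end{proof}

In particular, the geodesic flow of a compact lamination by hyperbolic surfaces is never minimal. We now turn to the other subgroups. In the next definition we also allow $G$ to be discrete, in which case we set $\ell = 0$.

\begin{defin}
A subgroup $H\leq G$ is \emph{wide} if for all $R, c>0$ there is a finite $R$-separated set $\Sigma\subseteq H$ with $|\Sigma|>c(1+\max_\Sigma\ell)$. A non-empty set $N\subseteq G$ is \emph{$H$-thin} if for every $r>0$ there is a bounded set $Q\subseteq H$ such that $Qg\not\subseteq[N]_r$ for all $g\in G$.
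\end{defin}

Every infinite subgroup of a discrete group is wide, and $\{1_G\}$ is $H$-thin whenever $H$ is unbounded. For Lie groups we need a standard fact about linear groups.

\begin{lemma}\label{Lem:Unbounded}
Every closed non-compact subgroup $\Gamma\leq\mathrm{GL}_n(\mathbb{R})$ contains an element generating an unbounded subgroup.
\end{lemma}

\begin{proof}
Suppose not. A non-compact connected Lie group contains a closed copy of $\mathbb{R}$ \cite{Iw}, so the identity component $\Gamma^0$ is compact. The discrete group $\Gamma/\Gamma^0$ is torsion, and it acts linearly on the space of $\Gamma^0$-invariant quadratic forms on $\mathbb{R}^n$. By a theorem of Schur (\cite{CR}, \S 36), a torsion group of complex matrices is conjugate to a group of unitary matrices. So the $\Gamma$-orbit of a positive definite $\Gamma^0$-invariant form is bounded. This makes $\Gamma$ compact, a contradiction.
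\end{proof}

\begin{prop}\label{Prop:Wide}
A closed non-compact subgroup $H\leq G$ which is not axial is wide.
\end{prop}

\begin{proof}
Suppose $R$ and $c$ witness that $H$ is not wide. Then the sublevel sets of $\ell$ in $H$ are compact, so $\Ad(H)$ is closed and non-compact. By Lemma~\ref{Lem:Unbounded}, there is $h\in H$ with $\Ad(\langle h\rangle)$ unbounded.

If all eigenvalues of $\Ad(h)$ have modulus $1$, then $\Ad(h)$ has a non-trivial Jordan block. Hence $\ell(h^n)\to\infty$ and $\ell(h^n) = O(\log n)$. For large $q$, the sets $\{h^{qn}: 0\leq n<M\}$ are then $R$-separated, and for large $M$ they contradict the choice of $c$.

So some eigenvalue has modulus different from $1$, and there is $\lambda>1$ with $\ell(gh^ng^{-1})\geq|n|\log\lambda$ for all $g\in G$ and $n\in\mathbb{Z}$. Choose $q$ so that $|gh^ng^{-1}|>R$ for all $g\in G$ and $|n|\geq q$. Since $H$ is not axial, for any $m$ we can choose $g_1,\dots,g_m\in H$ with $g_i\notin B(R)g_j\langle h\rangle$ whenever $j<i$. The $mM$ points $g_ih^{qn}$, for $1\leq i\leq m$ and $0\leq n<M$, are $R$-separated. Therefore
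$$mM\leq c\big(1+\max_i\ell(g_i)+qM\ell(h)\big).$$
Letting $M\to\infty$ gives $m\leq cq\ell(h)$, which is absurd as $m$ was arbitrary.
\end{proof}

\begin{lemma}\label{Lem:Ample}
Let $G$ be a connected Lie group or a countable discrete group. Let $H\leq G$ be wide, let $N$ be $H$-thin, and let $S\subseteq H$ satisfy $H\subseteq B(a)S$ for some $a$. Then $S$ is ample away from $N$.
\end{lemma}

\begin{proof}
We first note that for each $\delta\in(0,1)$ there is $c_\delta$ such that every finite non-empty $\Sigma$ satisfies
\begin{equation}\label{Eq:Entropy}
1+\log\nu(\Sigma, \delta)\leq c_\delta\big(1+\max\nolimits_\Sigma\ell\big).
\end{equation}
This is clear when $G$ is discrete. In the Lie case, left translation by $g$ is $\|\Ad(g)\|$-Lipschitz for $d$. So a set which is $\delta$-separated for $d_{\Sigma\Sigma^{-1}}$ is $\eta$-separated for $d$, where $\eta = \delta\exp(-2\max_\Sigma\ell)$. An $\eta$-separated subset of $B(1)$ has $O(\eta^{-\dim G})$ points, which gives (\ref{Eq:Entropy}).

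Fix $R$. Let $Q\subseteq H$ witness thinness for $r = 2R+a$, and put $b = a+\sup_{q\in Q}|q|$. For $\sigma\in H$, let $K_\sigma$ be a maximal $R$-separated subset of $S\cap B(b)\sigma$. Then $Q\sigma\subseteq[K_\sigma]_{a+R}$, so every right translate of $K_\sigma$ has a point outside $[N]_R$. Also $|K_\sigma|\leq c$ for a constant $c$ independent of $\sigma$. We take $\theta = 1/c$.

Given a finite $(R+2b)$-separated set $\Sigma'\subseteq H$, let $\Sigma = \bigcup_{\sigma\in\Sigma'}K_\sigma$. This is an $R$-separated subset of $S$ with $|\Sigma'|\leq|\Sigma|\leq c|\Sigma'|$, and it satisfies item 2 of Definition~\ref{Def:Ample}. Moreover, $\max_\Sigma\ell\leq\max_{\Sigma'}\ell+\max_{B(b)}\ell$. Since $H$ is wide, (\ref{Eq:Entropy}) lets us choose $\Sigma'$ so that item 1 holds for any given $\delta$ and $\epsilon$.
\end{proof}

\begin{lemma}\label{Lem:Thin}
If $G$ is a connected Lie group and $H'\leq G$ is closed with $G/H'$ non-compact, then $H'$ is $G$-thin.
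\end{lemma}

\begin{proof}
Fix $r$. The function $d(\cdot, H')$ is continuous, unbounded and invariant under right multiplication by $H'$. So there is $p\in G$ with $|p| = d(p, H') = r+1$. Suppose $B(2r+1)g\subseteq[H']_r$. Multiplying $g$ on the right by an element of $H'$, we may assume that $|g|\leq r$. But then $p\in B(2r+1)g$, a contradiction.
\end{proof}

\section{A flow with prescribed minimal subdynamics}

We return to an arbitrary non-compact, locally compact Polish group $G$. The goal of this section is the following theorem.

\begin{theorem}\label{Thm:Main}
Let $N\subseteq G$ be non-empty, and let $(S_i)_{i<\omega}$ be subsets of $G$, each ample away from $N$. Then there is a free metrizable $G$-flow $X$ which is $S_i$-minimal for every $i$, but not $N$-minimal. If $G$ is discrete, $X$ can be taken to be a Cantor set.
\end{theorem}

Let $Y_0 = \lip$, or $Y_0 = \{0,1\}^G$ when $G$ is discrete. For $n\geq 1$, let $Y_n$ be the flow of Lemma~\ref{Lem:Free}. Then $Y = \prod_nY_n$ is a free metrizable flow, and it is zero-dimensional when $G$ is discrete. We will find $X$ inside $Y$. We write $y_n\in Y_n$ for the coordinates of $y\in Y$.

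Call an open set $O\subseteq Y$ \emph{$k$-local} if membership of $y$ in $O$ depends only on the restrictions of $y_0,\dots,y_k$ to $B(k)$. Fix a countable base for $Y$ which contains $Y$ and in which each set is $k$-local for some $k$. Make a list $(S^k, O^k)_{k\geq 1}$ of the pairs consisting of some $S_i$ and a basic open set. Repeating pairs of the form $(S_0, Y)$ as needed, we arrange that $O^k$ is $k$-local.

At stage $k\geq 1$ we will choose a $k$-local open set $O_k$, a finite non-empty set $\Sigma_k\subseteq S^k$, and numbers $r_k>0$ and $\theta_k\in(0, 1/2]$. The aim is to have $\Sigma_kx$ meet $\overline{O_k}$ for every $x\in X$. The next definition describes the partial configurations which have either met this demand or left room to meet it later.

\begin{defin}\label{Def:Safe}
A \emph{patch} is a pair $(P, y)$ with $P\subseteq G$ bounded and $y\in Y$. Suppose stage $j$ has been carried out, and let $g\in G$.
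\begin{enumerate}
\item The patch is \emph{$j$-satisfied at $g$} if there is $s\in\Sigma_j$ with $B(j)sg\subseteq P$ and $sg\cdot y\in O_j$.
\item The patch is \emph{$j$-open at $g$} if at least $\theta_j|\Sigma_j|$ points of $\Sigma_jg$ lie outside $[P]_{r_j}$.
\end{enumerate}
The patch is \emph{$k$-safe} if for all $1\leq j\leq k$ and all $g\in G$, it is $j$-satisfied or $j$-open at $g$. In particular, every patch is $0$-safe.
\end{defin}

Being $k$-safe depends only on $P$ and on the restrictions of $y_0,\dots,y_k$ to $P$. If $(P, y)$ is $k$-safe, then so is each translate $(Pt, t^{-1}\cdot y)$. A patch which is $j$-satisfied at $g$ remains so if we enlarge $P$ and keep $y$ unchanged on $P$.

Along with the objects above, we will produce numbers $m_k$ for which the following two statements hold.
\begin{itemize}
\item[$(\mathrm{I}_k)$] If $P$ is a bounded subset of a right translate of $N$, then $(P, y)$ is $k$-safe for every $y\in Y$.
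\item[$(\mathrm{II}_k)$] If $(P, y)$ is $k$-safe and $C\supseteq P$ is bounded, then there is a $k$-safe patch $(P', y')$ with $C\subseteq P'\subseteq[C]_{m_k}$ and $y'|_P = y|_P$.
\end{itemize}
The equality $y'|_P = y|_P$ refers to all coordinates. Both statements hold for $k = 0$ with $m_0 = 0$.

Suppose stage $k-1$ is complete. By $(\mathrm{I}_{k-1})$ and $(\mathrm{II}_{k-1})$, applied with $P = \{1_G\}$, there are $(k-1)$-safe patches $(D, u)$ with $B(k+1)\subseteq D$. If one of them has $u\in O^k$, fix it and set $O_k = O^k$. Otherwise, fix any of them and set $O_k = Y$. In both cases $u\in O_k$. The patch $(D, u)$ is the pattern to be written at this stage.

Choose $\rho$ with $D\subseteq B(\rho)$, and choose $\delta\in(0, 1/3]$ with $B(3\delta)\cdot u\subseteq O_k$. Choose $\gamma\geq k+7$ such that $\gamma\geq 2r_j+\diam(\Sigma_j)$ for all $1\leq j<k$. Note that $Y_0,\dots,Y_k$ are all $\gamma$-irreducible. Set
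$$r_k = \gamma+2\rho, \qquad R = r_k+m_{k-1}+\rho.$$
Since $S^k$ is ample away from $N$, Definition~\ref{Def:Ample} at scale $2R+2$ provides $\theta_k$, which we may decrease to be at most $1/2$. Lemma~\ref{Lem:Markers} applied to $R$, $\delta$ and $\theta_k$ provides $\epsilon$. Let $\Sigma_k\subseteq S^k$ be a $(2R+2)$-separated set given by Definition~\ref{Def:Ample} for these $\delta$ and $\epsilon$. Item 2 of that definition, together with $(\mathrm{I}_{k-1})$, yields $(\mathrm{I}_k)$. Finally, put
$$b = r_k+m_{k-1}+\diam(\Sigma_k), \qquad m_k = b+\rho+m_{k-1}.$$

\begin{lemma}\label{Lem:Extend}
Statement $(\mathrm{II}_k)$ holds.
\end{lemma}

\begin{proof}
Let $(P, y)$ be $k$-safe, and let $C\supseteq P$ be bounded. Apply Lemma~\ref{Lem:Markers} to $\Sigma_k$ and the set
$$W = [C]_b\setminus[P]_{r_k},$$
obtaining a finite $R$-separated set $T\subseteq W$. We call $P$ and the sets $Dt$, for $t\in T$, the \emph{pieces}. They are at pairwise distance greater than $\gamma$. Let $P^*$ be their union.

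We now overwrite $y$ along $T$. By irreducibility, there is $y^*\in Y$ such that:
\begin{itemize}
\item for $n\leq k$, the function $y^*_n$ agrees with $y_n$ on $P$, and with $(t^{-1}\cdot u)_n$ on $Dt$ for each $t\in T$;
\item for $n>k$, we have $y^*_n = y_n$.
\end{itemize}
Each piece, paired with $y^*$, is a $(k-1)$-safe patch. We claim that $(P^*, y^*)$ is also $(k-1)$-safe. Fix $j<k$ and $g\in G$. By the choice of $\gamma$, at most one piece is within distance $r_j$ of $\Sigma_jg$. If there is none, then $(P^*, y^*)$ is $j$-open at $g$. If there is one, then $(P^*, y^*)$ inherits from that piece the property of being $j$-satisfied or $j$-open at $g$. This proves the claim.

Apply $(\mathrm{II}_{k-1})$ to $(P^*, y^*)$ and the set $C\cup DT$. We obtain a $(k-1)$-safe patch $(P', y')$ with $y'|_{P^*} = y^*|_{P^*}$ and
\begin{equation}\label{Eq:Domain}
C\cup DT\subseteq P'\subseteq[C]_{m_{k-1}}\cup[T]_{\rho+m_{k-1}}.
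\end{equation}
In particular, $y'|_P = y|_P$ and $C\subseteq P'\subseteq[C]_{m_k}$. It remains to show that $(P', y')$ is $k$-satisfied or $k$-open at each $g\in G$.

Suppose first that $\Sigma_kg$ meets $[C]_{r_k+m_{k-1}}$. Then $\Sigma_kg\subseteq[C]_b$. If $(P, y)$ is $k$-satisfied at $g$, then so is $(P', y')$. If not, then $(P, y)$ is $k$-open at $g$, so at least $\theta_k|\Sigma_k|$ points of $\Sigma_kg$ lie in $W$. By item 1 of Lemma~\ref{Lem:Markers}, we have $sg = vt$ for some $s\in\Sigma_k$, $t\in T$ and $v\in B(3\delta)$. Since $B(k)v\subseteq B(k+1)\subseteq D$, we get $B(k)sg\subseteq Dt\subseteq P'$. Moreover, $sg\cdot y'$ and $v\cdot u$ agree on $B(k)$ in the coordinates $0,\dots,k$. As $O_k$ is $k$-local, $sg\cdot y'\in O_k$. So $(P', y')$ is $k$-satisfied at $g$.

Now suppose that $\Sigma_kg$ misses $[C]_{r_k+m_{k-1}}$. By item 2 of Lemma~\ref{Lem:Markers}, at least half of its points also lie outside $[T]_R$. By (\ref{Eq:Domain}) and the choice of $R$, these points lie outside $[P']_{r_k}$. So $(P', y')$ is $k$-open at $g$.
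\end{proof}

This completes the induction. Let $X_k\subseteq Y$ be the closure of the set
$$\{y\in Y: (P, y)\text{ is $k$-safe for some bounded }P\supseteq B(k)\}.$$
The sets $X_k$ are non-empty by $(\mathrm{I}_k)$ and $(\mathrm{II}_k)$, and they decrease. Translating patches shows that $g\cdot X_{k+i}\subseteq X_k$ whenever $i\geq|g|$. Therefore $X = \bigcap_kX_k$ is a subflow of $Y$, and in particular it is free and metrizable.

\begin{lemma}
The flow $X$ is $S_i$-minimal for every $i$.
\end{lemma}

\begin{proof}
Let $O'\subseteq Y$ be an open set meeting $X$. Choose a basic open set $O$ which meets $X$ and has $\overline{O}\subseteq O'$, and find $k$ with $(S^k, O^k) = (S_i, O)$. Since $O$ meets $X_{k+1}$, there is a $(k+1)$-safe patch $(P, y)$ with $B(k+1)\subseteq P$ and $y\in O$. This patch is also $(k-1)$-safe, so at stage $k$ we set $O_k = O$.

Take $n\geq k$ with $\Sigma_k\subseteq B(n)$. An $n$-safe patch $(P, y)$ with $B(n)\subseteq P$ is not $k$-open at $1_G$, so it is $k$-satisfied there. Hence $X_n\subseteq\bigcup_{s\in\Sigma_k}s^{-1}\overline{O}$. Since $\Sigma_k\subseteq S_i$, the set $S_ix$ meets $O'$ for every $x\in X$.
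\end{proof}

\begin{lemma}
The flow $X$ is not $N$-minimal.
\end{lemma}

\begin{proof}
Take $y\in Y$ with $y_0$ identically $0$. By $(\mathrm{I}_k)$, the patch $(N\cap B(k), y)$ is $k$-safe. By $(\mathrm{II}_k)$ with $C = B(k)$, some point of $X_k$ has its zeroth coordinate vanishing on $N\cap B(k)$. Passing to a limit, we find $x\in X$ with $x_0|_N = 0$. The same argument, starting from $P = \{1_G\}$ and $y_0$ identically $1$, gives $x'\in X$ with $x'_0(1_G) = 1$. So $\{z\in X: z_0(1_G)>0\}$ is a non-empty open set which misses $Nx$.
\end{proof}

When $G$ is discrete, $X$ is zero-dimensional, infinite and minimal, hence a Cantor set. Theorem~\ref{Thm:Main} is now proved.

\begin{proof}[Proof of Theorem~\ref{Thm:Lie}]
An axial subgroup acts minimally on no free flow, by Proposition~\ref{Prop:Axial}. A closed, non-compact, non-axial subgroup is wide by Proposition~\ref{Prop:Wide}, and hence ample away from $\{1_G\}$ by Lemma~\ref{Lem:Ample}. So Theorem~\ref{Thm:Main} applies to any countable family of such subgroups.
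\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Cocompact}]
The group $G$ is non-compact, and it is wide by Propositions~\ref{Prop:Axial} and~\ref{Prop:Wide}. The subgroup $H'$ is $G$-thin by Lemma~\ref{Lem:Thin}, and $G = B(a)H$ for some $a$. By Lemma~\ref{Lem:Ample}, $H$ is ample away from $H'$, and we apply Theorem~\ref{Thm:Main}.
\end{proof}

\section{A lamination with a non-minimal horocycle flow}

In this section we prove Theorem~\ref{Thm:Lam}. Let $G = \psl$, let $K = \mathrm{PSO}(2)$, and let $\Lambda\leq G$ be the torsion-free cocompact lattice corresponding to the given surface. We will apply Theorem~\ref{Thm:Main} to the discrete group $\Lambda$.

Given a free action of $\Lambda$ on a Cantor set $Z$, let $\Lambda$ act on $G\times Z$ by $\gamma\cdot(g, z) = (g\gamma^{-1}, \gamma z)$, and write $[g, z]$ for the orbit of $(g, z)$. The quotient $X = (G\times Z)/\Lambda$ is a $G$-flow under left multiplication. The space $M = K\backslash X$ is a foliated bundle with fiber $Z$ over the surface $K\backslash G/\Lambda$, and $X$ is its unit tangent bundle. Since $\Lambda$ acts freely on $Z$, every leaf is a hyperbolic plane. It remains to choose $Z$.

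The group $\Lambda$ acts minimally on the boundary circle $\partial = AU\backslash G$ by $\gamma\cdot AUg = AUg\gamma^{-1}$. Fix $\xi\in\partial$. For each $I$ in a countable base of non-empty open subsets of $\partial$, let
$$S_I = \{\gamma\in\Lambda: \gamma\cdot\xi\in I\}.$$
Fix a compact neighborhood $D$ of $1_G$ with $G = D\Lambda$, and let
$$N = \Lambda\cap D^{-1}U.$$

\begin{lemma}\label{Lem:Surface}
In the discrete group $\Lambda$, each $S_I$ is ample away from $N$.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma~\ref{Lem:Ample}, taking $\Lambda$ as both the ambient group and the wide subgroup. By minimality and compactness of $\partial$, there is a finite set $F\subseteq\Lambda$ with $F^{-1}\cdot I = \partial$. Then $\Lambda = F^{-1}S_I$.

To see that $N$ is $\Lambda$-thin, let $F'\subseteq\Lambda$ be a ball about the identity. Since $G/U$ is non-compact, Lemma~\ref{Lem:Thin} gives a compact set $L\subseteq G$ with no right translate contained in $DF'D^{-1}U$. Choose a finite $Q\subseteq\Lambda$ with $L\subseteq DQ$. If $Q\gamma\subseteq F'N$ for some $\gamma\in\Lambda$, then $L\gamma\subseteq DF'D^{-1}U$, which is impossible.
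\end{proof}

By Theorem~\ref{Thm:Main}, there is a free action of $\Lambda$ on a Cantor set $Z$ which is $S_I$-minimal for every $I$ and is not $N$-minimal. Form $X$ and $M$ from this action.

We first show that $X$ is $AU$-minimal. The closed $AU$-invariant subsets of $X$ correspond to the closed $\Lambda$-invariant subsets of $\partial\times Z$. A non-empty set of the latter kind projects onto $\partial$, so it contains a point $(\xi, z)$. Since $S_Iz$ is dense in $Z$ for every $I$, the $\Lambda$-orbit of $(\xi, z)$ is dense in $\partial\times Z$. So the set is all of $\partial\times Z$.

Finally, choose $z\in Z$ and a non-empty open set $O\subseteq Z$ with $Nz\cap O = \emptyset$. The image of $\mathrm{Int}(D)\times O$ in $X$ is non-empty and open. Suppose it contained $[u, z]$ for some $u\in U$. Then there would be $\gamma\in\Lambda$ with $u\gamma^{-1}\in D$ and $\gamma z\in O$. The first condition gives $\gamma\in N$, which contradicts the second. So the horocycle through $[1_G, z]$ is not dense, and Theorem~\ref{Thm:Lam} follows.

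\end{document}
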